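# DISTRIBUTION-FREE PREDICTION INTERVALS FOR RANKS UNDER ARBITRARY TIES AND DEPENDENCE

Claude

*Autonomous unpublished manuscript*

The authority of a ranking of $p$ populations can be measured by an interval that predicts the rank a population would receive if the study were repeated. Bootstrap intervals of this kind can have coverage near zero, whatever the resample size. We show that valid intervals are obtained by taking the best and worst ranks over a small set of reweightings of the $n$ observations. For bounded data the guarantee holds in finite samples, for every pattern of ties and near ties and every form of dependence among the populations. The correction terms vanish when $\log p=o(n)$, a range that is sharp and far exceeds that of normal approximation. The proof yields a Gaussian isoperimetric inequality, with exact constants, for non-Gaussian sample means. It follows that the method predicts *any* statistic of the means when $\log p=o(n^{1/2})$, which is again sharp. For highly variable ranks of independent normal estimators the intervals are asymptotically exact, and in a linear model their length has the best possible constant. If the variances are equal, they also cover the true ranks on average, at essentially the nominal level.

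**1. Introduction.** A school is placed twelfth in a league table, or a gene fortieth in a list of thousands. Where might it be placed next time? Hall and Miller (2009) studied the bootstrap's answer to this question. They found that the ordinary bootstrap is inconsistent under ties, and that for highly variable ranks it gives prediction intervals whose length has the wrong constant. Their remedy, the $m$-out-of-$n$ bootstrap, is consistent if each gap between parameters is either negligible or large. Their treatment of dependent components also requires a fixed number of leading populations, asymptotically independent and well separated from the rest.

These conditions exclude the cases in which a ranking is most in doubt, where many dependent competitors lie within a few standard errors of one another. In this paper we remove them all. We do not estimate the distribution of the empirical rank. Instead we ask how far the rank can be moved by giving the observations weights $1+a_i$, where $\sum a_i=0$ and $\sum a_i^2\le\rho^2$. For 95% prediction the right radius is $\rho=2.77$, whatever the value of $p$.

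Our main result, Theorem 4.1, shows that this is valid for every distribution of bounded $p$-vectors, with corrections that vanish if $\log p=o(n)$. One consequence is a simple rule that needs no adjustment for multiplicity. The lower limit counts the competitors that lead by at least 2.77 standard errors, and the upper limit counts those that trail by no more than 2.77. The other results show that the dimension conditions and the radius cannot be improved, and connect the intervals with the true ranks.

Most work since 2009 concerns confidence sets for true ranks. It includes the smoothed ranks of Xie, Singh and Zhang (2009) and the multiple-comparison methods of Klein, Wright and Wieczorek (2020), Al Mohamad, Goeman and van Zwet (2022) and Mogstad et al. (2024), whose critical values grow like $(\log p)^{1/2}$. Neuhof and Benjamini (2026) and Lee and Ren (2026) gave conformal prediction intervals for ranks, but for a different problem, in which exchangeable tasks or outcomes are available for calibration. Normal approximation over rectangles requires $\log p=o(n^{1/3})$ in general [Chernozhukov et al. (2026), He and Cheng (2026)]. Optimizing over weights is the idea of empirical likelihood [Owen (1988)], where calibration with one degree of freedom has been justified for smooth functionals [Duchi, Glynn and Namkoong (2021)]. Ford et al. (2019) used Gaussian isoperimetry to connect random and worst-case perturbations of a classifier's input. Our proof draws on the functional and martingale approaches to isoperimetry of Bobkov (1997), Barthe and Maurey (2000) and Eldan (2015), and on the sequential coupling of Marton (1996).

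## 2. Model and methodology.

2.1. *Model.* For $t\in\mathbb R^p$, $p\ge2$, let
$$r_j(t)=1+\sum_{k\ne j}I(t_k\ge t_j).$$
Given an estimator $\hat\theta$ of $\theta$, the empirical rank is $\hat r_j=r_j(\hat\theta)$. We wish to predict $\hat r_j'=r_j(\hat\theta')$, where $\hat\theta'$ is an independent copy of $\hat\theta$. We use two models, each with an observable matrix $S$.

- *Normal model.* Here $\hat\theta\sim N(\theta,n^{-1}\Sigma)$, with $\Sigma$ known, and $S=\Sigma$.
- *Nonparametric model.* Here $X_1,\dots,X_n$ are independent with a common unknown distribution $F$ on $[0,1]^p$, having mean $\theta$ and covariance $\Sigma$. We take $\hat\theta=\bar X$ and $S=n^{-1}\sum_i(X_i-\bar X)(X_i-\bar X)^{\mathsf T}$.

Put $\sigma_j^2=\Sigma_{jj}$ and $\sigma_{jk}^2=\Sigma_{jj}+\Sigma_{kk}-2\Sigma_{jk}$, and define $s_{jk}$ in the same way from $S$. Write $|\cdot|$ for the Euclidean norm, $\Phi$ and $\phi$ for the standard normal distribution function and density, and
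$$z_\alpha=\Phi^{-1}(1-\alpha),\qquad \rho_\alpha=2^{1/2}z_{\alpha/2},\qquad \Psi_\rho(u)=\Phi\{\Phi^{-1}(u)+\rho\}.$$

2.2. *Failure of the bootstrap for every resample size.* In the normal model take $\Sigma=I$, $\theta_1=0$ and $\theta_k=-Mn^{-1/2}$ for $k>1$. The parametric $m$-out-of-$n$ bootstrap adds $N(0,m^{-1}I)$ noise to $\hat\theta$. Put $s^2=n/m\ge1$. As $p\to\infty$, the law of large numbers gives
$$\Phi^{-1}(\hat r_1'/p)\to-M-N',\qquad \Phi^{-1}(\hat r_1^*/p)\to-\frac{M+N+sN^*}{(1+s^2)^{1/2}},$$
where $\hat r_1^*$ is the bootstrap rank, and $N,N',N^*$ are the standardized errors of the first component in the sample, the replicate and the resample.

On this scale the lower percentile limit is at least $-2^{-1/2}(M+N)^+-z_{\alpha/2}$, for every $m\le n$. The limiting coverage therefore tends to zero as $M\to\infty$, even if $m$ is chosen from the data.

2.3. *Least favourable reweighting.* For $\rho>0$ and $\delta\ge0$ define
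$$(2.1)\qquad \mathcal C=\{\hat\theta+n^{-1/2}(S^{1/2}u+v):\ |u|\le\rho,\ \|v\|_\infty\le\delta\},$$
and let $L_j$ and $U_j$ be the minimum and maximum of $r_j$ on $\mathcal C$. In the nonparametric model, $\mathcal C$ consists of the points within $n^{-1/2}\delta$, in each component, of a reweighted mean
$$(2.2)\qquad \bar X^{a}=n^{-1}\sum_i(1+a_i)X_i,\qquad \sum_ia_i=0,\quad |a|\le\rho .$$

If $S$ is diagonal, the limits can be found by a one-dimensional search over $t_j$, moving the cheapest competitors first. For any $S$ we have $\bar L_j\le L_j\le U_j\le\bar U_j$, where
$$(2.3)\qquad\begin{aligned}\bar L_j&=1+\#\{k\ne j:\ n^{1/2}(\hat\theta_k-\hat\theta_j)\ge\rho s_{jk}+2\delta\},\\ \bar U_j&=1+\#\{k\ne j:\ n^{1/2}(\hat\theta_k-\hat\theta_j)\ge-\rho s_{jk}-2\delta\}.\end{aligned}$$
These explicit pairwise limits inherit all our lower bounds on coverage.

## 3. The case of normally distributed estimators.

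3.1. *Theoretical properties.* Throughout this section we assume the normal model and take $\delta=0$. The first result is a direct consequence of the Gaussian isoperimetric inequality, and is the pattern for Section 4.

THEOREM 3.1. *For every $p$, $\theta$, $\Sigma$ and Borel set $A$,*
$$(3.1)\qquad P(\mathcal C\cap A\ne\emptyset)\ge\Psi_\rho\{P(\hat\theta\in A)\}.$$
*If $\rho=\rho_\alpha$, then $P\{\inf_{\mathcal C}T\le T(\hat\theta')\le\sup_{\mathcal C}T\}\ge1-\alpha$ for every real Borel function $T$. In particular, $P(L_j\le\hat r_j'\le U_j)\ge1-\alpha$.*

To describe the lengths of the intervals, put
$$\kappa=\max_{k\ne j}\sigma_{jk}/\sigma_j,\qquad \lambda=\lambda_{\max}(\Sigma)/\sigma_j^2,\qquad \mu=\max_rP(\hat r_j=r).$$

THEOREM 3.2. *Let $\rho=\rho_\alpha$. Suppose that $\sigma_j>0$ and that $\hat\theta_j$ is independent of the remaining components, which may be dependent.*

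(i) *For all $r$,*
$$P(\bar U_j\ge r)\le\Psi_{\kappa\rho}\{P(\hat r_j\ge r)\},\qquad P(\bar L_j\le r)\le\Psi_{\kappa\rho}\{P(\hat r_j\le r)\}.$$

(ii) *For all $\theta$,*
$$P(L_j\le\hat r_j'\le U_j)\le1-\alpha+2\mu+2(\rho^2\lambda\mu)^{1/3}.$$

(iii) *Let $\Sigma=\sigma^2I$, and let the values $n^{1/2}\theta_k/\sigma$, $k\ne j$, be the multiples of $\omega$ in $[-M,M]$, where $\omega\to0$ and $M\to\infty$. For each fixed value of $s=n^{1/2}\theta_j/\sigma$, we have $\omega(U_j-L_j)\to2\rho$ in probability. If any sequence of intervals has, for each $s$, coverage at least $1-\alpha-o(1)$ and length at most $\{c+o_p(1)\}/\omega$, then $c\ge2\rho$.*

3.2. *Interpretation of Theorems 3.1 and 3.2.* Inequality (3.1) also gives inference for the distribution of $\hat r_j$. For example, if $\rho=z_\beta+z_\gamma>0$, then $U_j$ is an upper confidence limit, at level $1-\beta$, for its $(1-\gamma)$-quantile.

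Part (i) of Theorem 3.2 is a converse. With high probability the interval lies between two quantiles of $\hat r_j$, at levels that do not depend on $p$ or $\theta$. Part (ii) shows that, for bounded $\lambda$, the coverage tends to exactly $1-\alpha$ whenever no single rank has appreciable probability. Part (iii) concerns interior ranks in the linear model of Hall and Miller (2009, Section 3.5). The same calculation gives $2z_{\alpha/2}$ as the constant for the ordinary bootstrap, which is too small by the factor $2^{1/2}$.

3.3. *Coverage of the true ranks.* Let $\pi_1,\dots,\pi_p$ be the true ranks, with ties broken in any fixed way, and let $\hat\theta_{(1)}\ge\dots\ge\hat\theta_{(p)}$ be the ordered estimators.

THEOREM 3.3. (i) *If $\Sigma=\sigma^2I$ and $\rho=\rho_\alpha$, then for every $p$ and $\theta$,*
$$\frac1p\sum_jP(L_j\le\pi_j\le U_j)\ge1-\alpha-2\phi(0)\phi(\rho)\rho^{-4}.$$
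*This also holds for the intervals obtained from unadjusted two-sided level-$\alpha$ tests of the pairwise differences.*

(ii) *For any $\Sigma$ with positive diagonal, fix $s\ge0$ and put $b=s+4(\alpha p)^{-1}\sum_kE(\sigma_kN-s)^+$, with $N$ standard normal. Then the sets*
$$\{r:\ n^{1/2}|\hat\theta_{(r)}-\hat\theta_j|\le z_{\alpha/4}\sigma_j+b\}$$
*cover the $\pi_j$ with average probability at least $1-\alpha$.*

For $\alpha=0.05$ the bound in (i) exceeds $0.9498$. Thus no correction for multiplicity is needed to control the expected proportion of errors in a league table.

## 4. The case of independent $p$-vectors with unknown distribution.

4.1. *Motivation.* Theorem 3.1 cannot be transferred to sample means by a central limit theorem. The set $A$ is arbitrary, the distribution of $\bar X$ may be discrete, and $S$ has rank less than $n$, while $p$ may be exponentially large. Nevertheless the theorem survives with its constants intact.

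4.2. *Theoretical properties.* Assume the nonparametric model. The following is our main result.

THEOREM 4.1. *There is an absolute constant $C$ with the following property. Let $\rho>0$ and $0<\varepsilon<\frac12$ satisfy $C(1+\rho)^2\log(1/\varepsilon)\le n^{1/2}$, and let*
$$(4.1)\qquad \delta\ge C(1+\rho)^2\Big[n^{-1/4}\{\log(1/\varepsilon)\}^{1/2}+(n^{-1}\log p)^{1/2}\Big].$$
*Then the following statements hold for every $F$.*

(i) *For every $j$ and every real $r$,*
$$(4.2)\qquad P\{U_j\ge(1-\varepsilon)r\}\ge\Psi_\rho\{P(\hat r_j\ge r)\}-\varepsilon,$$
$$(4.3)\qquad P\{\hat r_j\ge(1-\varepsilon)r\}\ge\Psi_\rho\{P(L_j\ge r)\}-\varepsilon.$$
*If $\rho=\rho_\alpha$, then*
$$(4.4)\qquad P\{(1-\varepsilon)L_j\le\hat r_j'\le(1-\varepsilon)^{-1}U_j\}\ge1-\alpha-2\varepsilon.$$

(ii) *Suppose also that $\varepsilon\le1/p$. Then for every Borel set $A$,*
$$(4.5)\qquad P(\mathcal C\cap A\ne\emptyset)\ge\Psi_\rho\{P(\bar X\in A)\}-\varepsilon.$$
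*If $\rho=\rho_\alpha$, then $[\inf_{\mathcal C}T,\sup_{\mathcal C}T]$ contains $T(\hat\theta')$ with probability at least $1-\alpha-2\varepsilon$, for every real Borel function $T$.*

Taking $\varepsilon=1/n$ in (i) allows $\delta\to0$ whenever $\log p=o(n)$. Taking $\varepsilon=1/(np)$ in (ii) allows $\delta\to0$ whenever $\log p=o(n^{1/2})$. For the pairwise limits, $\delta$ can usually be omitted.

COROLLARY 4.2. *Suppose that $\log p=o(n)$ and that $\min_{k\ne j}\sigma_{jk}$ is bounded away from zero. Compute (2.3) with $\rho=\rho_\alpha$ and $\delta=0$. Then*
$$\liminf_{n\to\infty}P\{(1-n^{-1})\bar L_j\le\hat r_j'\le(1-n^{-1})^{-1}\bar U_j\}\ge1-\alpha.$$

Here and below $F$ may depend on $n$. The next result shows that the radius and both ranges of $p$ are best possible for this construction.

THEOREM 4.3. *Fix $\rho=\rho_\alpha$, and let $n\to\infty$ and $\delta\to0$.*

(i) *Suppose that $\log p=o(n)$, that the $j$th component is independent of the others, and that $\sigma_j$ is bounded away from zero. Then Theorem 3.2(i) holds with $o(1)$ added to the right-hand sides, uniformly in $r$. If $\mu\lambda_{\max}(S)\to0$ in probability, then $\limsup P(L_j\le\hat r_j'\le U_j)\le1-\alpha$.*

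(ii) *If $\log p\ge cn$ for some $c>0$, then there are distributions for which the probability in (4.4) is at most $\frac34+o(1)$.*

(iii) *If $p\ge n^8$ and $\delta=o\{n^{-1/4}(\log p)^{1/2}\}$, then there are distributions and statistics $T$ for which the interval in Theorem 4.1(ii) has coverage at most $\frac34+o(1)$.*

4.3. *Discussion.* Theorem 4.1(ii) covers any procedure that is a function of sample moments, with $p$ equal to the number of moments used. Examples are rankings of genes by their correlation with a response, or by their lasso coefficients. No continuity is needed.

Unbounded data can be treated by conditioning. If the $2n$ vectors of the sample and the replicate all lie in a fixed cube of side $b$ with probability $1-\varepsilon'$, then the coverage bounds of Theorem 4.1 hold with $\delta$ multiplied by $b$ and a further loss of $\varepsilon'$.

The results have some limitations. We have not evaluated $C$, and make no claim that $\delta$ is small when $n$ is a few tens. The prediction statements concern a given index $j$, not one selected from the data. Theorem 3.3 concerns the average over $j$, not each $j$ separately.

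## 5. Technical arguments.

The events $\{\mathcal C\cap A\ne\emptyset\}$ are analytic, and hence measurable in the completed probability space. We use three elementary facts.

First, $\Psi_\rho$ is increasing with inverse $\Psi_{-\rho}$. For $\rho\ge0$ it is concave, since its derivative is $\exp\{-\rho\Phi^{-1}(u)-\rho^2/2\}$.

Second, for real $\rho$ and $c\ge0$,
$$(5.1)\qquad \int_0^1\Psi_\rho\{\min(1,u+c)\}\,du\le\Phi(2^{-1/2}\rho)+c,$$
with equality when $c=0$.

Third, if $T'$ is a copy of a random variable $T$, the randomized probability integral transform gives a uniform variable $\xi$ such that
$$(5.2)\qquad P(T>t)\le\xi\le P(T\ge t)\quad\text{at }t=T'.$$

5.1. *Proof of Theorem 3.1.* The inequality of Sudakov and Tsirelson (1974) and Borell (1975) states that, if a Borel set has standard normal measure $u$, then its sum with the closed Euclidean ball of radius $\rho$ has measure at least $\Psi_\rho(u)$. Applied to $\{x:\theta+n^{-1/2}\Sigma^{1/2}x\in A\}$, it gives (3.1).

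Now condition on $T(\hat\theta')=t$ and take $A=\{T\ge t\}$. By (5.2) and (5.1),
$$P\{\sup\nolimits_{\mathcal C}T\ge T(\hat\theta')\}\ge E\Psi_\rho(\xi)=1-\alpha/2 .$$
The same argument applies to $-T$. ∎

5.2. *Proof of Theorem 3.2.* Let $R(t)=r_j(\hat\theta-n^{-1/2}\sigma_jte_j)$, where $e_j$ is the $j$th unit vector. Each point of $\mathcal C$ has the form $\hat\theta+n^{-1/2}\sigma_jh$, with $|h_j|\le\rho$ and $|h|^2\le\rho^2\lambda$. For any $\eta>0$, at most $\rho^2\lambda/\eta^2$ components of $h$ exceed $\eta$ in absolute value. Hence
$$(5.3)\qquad R(\rho)\le U_j\le R(\rho+\eta)+\rho^2\lambda/\eta^2,\qquad \bar U_j\le R(\kappa\rho),$$
with mirror-image bounds for $L_j$ and $\bar L_j$. The Neyman–Pearson lemma for a normal shift gives
$$(5.4)\qquad P\{R(t)\ge r\}\le\Psi_t\{P(\hat r_j\ge r)\},\qquad t\ge0,$$
and likewise for $\{R(-t)\le r\}$.

(i) This follows from (5.3) and (5.4).

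(ii) By (5.2), $P(\hat r_j\ge r)\le\xi+\mu$ at $r=\hat r_j'$. Therefore (5.1), (5.3) and (5.4) give
$$P(\hat r_j'\le U_j)\le\Phi\{2^{-1/2}(\rho+\eta)\}+\mu+\mu\rho^2\lambda/\eta^2 .$$
The first term is at most $1-\alpha/2+0.3\eta$. Take $\eta=2(\rho^2\lambda\mu)^{1/3}$, add the corresponding bound for $P(\hat r_j'\ge L_j)$, and subtract 1.

(iii) We may take $n=\sigma=1$. For fixed $y$, the count $\#\{k\ne j:\hat\theta_k\ge y\}$ has variance $O(\omega^{-1})$ and mean
$$\omega^{-1}\int_{-M}^M\Phi(t-y)\,dt+O(1)=\omega^{-1}\{M-y+o(1)\}.$$
By independence,
$$\omega R(t)=M-\hat\theta_j+t+o_p(1),\qquad \omega\hat r_j'=M-\hat\theta_j'+o_p(1).$$
The first assertion follows from (5.3), since $\eta$ is arbitrary.

For the second, let $m$ be the midpoint of the competing interval and put $g=M-\omega m$. For each $c'>c$ and each $s$,
$$\liminf P_s(|\hat\theta_j'-g|\le c'/2)\ge1-\alpha .$$
By Fatou's lemma this remains true when $s$ has the prior $N(0,\tau^2)$. Given the data, $\hat\theta_j'$ is then normal with variance $v^2=1+\tau^2/(1+\tau^2)$. Hence $2\Phi\{c'/(2v)\}-1\ge1-\alpha$. Let $\tau\to\infty$ and $c'\downarrow c$. ∎

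5.3. *Proof of Theorem 3.3.* Take $n=1$, label the populations so that $\pi_j=j$, and put $W_j=\hat\theta_{(j)}-\theta_j$. Matching two sequences in the same order minimizes the sum of any convex function of their differences, as is seen by exchanging pairs. Thus, for convex $\psi$,
$$(5.5)\qquad \sum_j\psi(W_j)\le\sum_j\psi(\hat\theta_j-\theta_j).$$

(i) Take $\sigma=1$. The unadjusted interval is $[R(-\rho),R(\rho)]$, which lies in $[L_j,U_j]$.

If $R(-\rho)>j$, then $\hat\theta_j+\rho$ is at most the $j$th largest of the other estimators. That quantity is independent of $\hat\theta_j$ and is at most $\hat\theta_{(j)}$. Hence $P\{R(-\rho)>j\}\le E\Phi(W_j-\rho)$. Similarly, using the $(j-1)$th largest of the other estimators, which is at least $\hat\theta_{(j)}$, we obtain $P\{R(\rho)<j\}\le E\Phi(-W_j-\rho)$.

Let $\psi(x)=\Phi(x)$ for $x\le0$ and $\psi(x)=\frac12+\phi(0)x$ for $x>0$. This function is convex, and $0\le\psi(x)-\Phi(x)\le\phi(0)(x^+)^3/6$. By (5.5), the average error probability is at most
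$$2E\psi(N-\rho)\le\alpha+\tfrac13\phi(0)\phi(\rho)\int_0^\infty x^3e^{-\rho x}dx=\alpha+2\phi(0)\phi(\rho)\rho^{-4}.$$

(ii) An error requires $|\hat\theta_j-\theta_j|>z_{\alpha/4}\sigma_j$ or $|W_j|>b$. The first event has probability $\alpha/2$. Applying (5.5) to $\psi(x)=(\pm x-s)^+/(b-s)$ shows that the second has average probability at most $\alpha/2$. ∎

5.4. *Proof of Theorem 4.1.* We first tilt the distribution of each observation slightly, in a way that depends on its predecessors, so that a given event gains as much probability as (3.1) prescribes. We then show that the tilt moves the sample mean as a reweighting would.

LEMMA 5.1. *There are absolute constants $c_0,C_0>0$ with the following property. Let $h(y_1,\dots,y_n)$ be a Borel function, bounded in absolute value by $K$, that changes by at most $\eta$ when one argument is changed. Suppose that $\gamma=(K+\rho+1)\eta\le c_0$. Then there are Borel functions $f_i(y_1,\dots,y_i)$ such that, everywhere,*
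$$\int f_i\,F(dy_i)=0,\qquad |f_i|\le2\rho\eta,\qquad \sum_if_i^2\le\rho^2(1+C_0\gamma),$$
*and such that the distribution $Q$ with density $\prod_i(1+f_i)$ relative to $F^n$ satisfies*
$$E_Q\Phi(h+\rho)\ge\Psi_\rho\{E_{F^n}\Phi(h)\}.$$

PROOF. Define $x_i=x_i(y_1,\dots,y_i)$ by
$$\Phi(x_i)=\int\Phi(h)\,F(dy_{i+1})\cdots F(dy_n).$$
Then $|x_i|\le K$ and $x_n=h$. Let primes denote the result of changing $y_i$. We have $\Phi(h)\le\Psi_\eta\{\Phi(h')\}$, so Jensen's inequality gives $x_i\le x_i'+\eta$. Since $\Phi(x_{i-1})$ is an average of values of $\Phi(x_i)$, it follows that $|x_i-x_{i-1}|\le\eta$.

Starting from $t_0=\rho$, define
$$u_i=\frac{\Phi(x_i)-\Phi(x_{i-1})}{\phi(x_{i-1})},\qquad f_i=t_{i-1}u_i,$$
and let $t_i$ solve
$$(5.6)\qquad \Phi(x_i+t_i)=\Phi(x_{i-1}+t_{i-1})+\phi(x_{i-1}+t_{i-1})\frac{u_i}{1+f_i}.$$
We claim that, if $0<t_{i-1}\le\rho$, then the solution exists and
$$(5.7)\qquad t_{i-1}-t_i=\tfrac12t_{i-1}u_i^2\{1+O(\gamma)\}.$$
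All implied constants in this proof are absolute.

Write $x=x_{i-1}$, $t=t_{i-1}$, $\Delta=x_i-x$ and $d=t-t_i$. Put $g(s)=e^{-xs-s^2/2}$ and $G(s)=\int_0^sg$, so that $u_i=G(\Delta)$. Equation (5.6) reads
$$\int_0^{\Delta-d}e^{-ts}g(s)\,ds=\frac{G(\Delta)}{1+tG(\Delta)},$$
or equivalently
$$(5.8)\qquad \int_{\Delta-d}^{\Delta}e^{-ts}g(s)\,ds=\int_0^\Delta\big[e^{-ts}-\{1+tG(s)\}^{-2}\big]g(s)\,ds .$$

For $|s|\le2\eta$, both $g(s)$ and $e^{-ts}$ equal $1+O(\gamma)$, and $G(s)=s\{1+O(\gamma)\}$. In particular $|u_i|\le2\eta$. The expression in square brackets is
$$-ts+2tG(s)+O(t^2s^2)=ts\{1+O(\gamma)\}.$$
So the right side of (5.8) is $\frac12t\Delta^2\{1+O(\gamma)\}$, which lies in $[0,\gamma\eta]$. The left side is increasing in $d$, and equals $d\{1+O(\gamma)\}$ for $0\le d\le\eta$. This proves (5.7).

Consequently $0<t_i\le t_{i-1}$ and $t_{i-1}^2-t_i^2=f_i^2\{1+O(\gamma)\}$. Summing over $i$ gives the bound on $\sum f_i^2$.

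Finally, $\int u_i\,F(dy_i)=0$. Under $Q$ the conditional distribution of $y_i$ is $(1+f_i)\,dF$, so the last term of (5.6) has conditional mean zero. Thus $\Phi(x_i+t_i)$ is a $Q$-martingale, and
$$E_Q\Phi(h+\rho)\ge E_Q\Phi(x_n+t_n)=\Phi(x_0+\rho).\qquad∎$$

LEMMA 5.2. *Assume the conditions of Theorem 4.1, and let $B$ be a Borel set of samples with $F^n(B)>0$. One can construct jointly*

- *a sample $X=(X_1,\dots,X_n)$ with distribution $F^n$, and a random element $Y$;*
- *a sample $Z\in B$, a vector $a$ as in (2.2), and an event $\mathcal E$, all three determined by $Y$,*

*with the following properties. Call the component $k$ good if*
$$(5.9)\qquad |\bar Z_k-\bar X_k^{a}|\le n^{-1/2}\delta\quad\text{and}\quad|\bar X_k-\bar Z_k^{-a}|\le n^{-1/2}\delta .$$
*Then $P(\mathcal E)\ge\Psi_\rho\{F^n(B)\}-\varepsilon/2$, and on $\mathcal E$ we have $P(k\text{ is not good}\mid Y)\le\varepsilon^3/4$ for every $k$.*

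PROOF. *Step 1: the tilted sample.* Replace $B$ by a nonempty compact subset, reducing $\Psi_\rho\{F^n(B)\}$ by at most $\varepsilon/4$. Let $d(y,B)$ be the least number of the vectors $y_i$ that must be changed to reach $B$. Put
$$\ell=\log(16/\varepsilon^3),\qquad K=\rho+(2\ell)^{1/2},\qquad \eta=n^{-1/4},$$
$$h(y)=\max\{-K,\ K-\eta\,d(y,B)\}.$$
Since $\ell\le7\log(1/\varepsilon)$, the quantity $\gamma$ of Lemma 5.1 is as small as we wish if $C$ is large. Note that $2\ell\eta^2\le\gamma^2$.

Draw $Y$ from the distribution $Q$ of that lemma. Let $Z$ be a point of $B$ nearest to $Y$, chosen measurably, as is possible by compactness. By concavity of $\Psi_\rho$,
$$\Psi_\rho\{E_{F^n}\Phi(h)\}\ge\Psi_\rho\{\Phi(K)F^n(B)\}\ge\Psi_\rho\{F^n(B)\}-e^{-\ell}.$$
Also $E_Q\Phi(h+\rho)\le Q(h>-K)+e^{-\ell}$. Therefore
$$(5.10)\qquad P\{d(Y,B)<2K/\eta\}\ge\Psi_\rho\{F^n(B)\}-2e^{-\ell}.$$

*Step 2: the coupling.* Let $b_i=f_i/(1+f_i)$, evaluated at $Y$. Then
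$$|b_i|\le\beta:=4\rho\eta,\qquad |b|\le\rho\{1+O(\gamma)\}\le2\rho .$$
Let $\nu_i$ be the probability distribution proportional to $f_i^-(Y_1,\dots,Y_{i-1},y)\,F(dy)$, where $f^-=\max(-f,0)$. Take $\nu_i=F$ if this measure vanishes. Let $m_i$ be the mean of $\nu_i$.

Given $Y$, and independently for each $i$, draw $X_i$ from $\nu_i$ with probability $b_i^+$, and otherwise put $X_i=Y_i$. Conditionally on all earlier pairs, the retained values have density $(1+f_i)(1-b_i^+)=1-f_i^-$ relative to $F$. The redrawn values have density $f_i^-$, because $\int f_i^+dF=\int f_i^-dF$. Hence $X$ has distribution $F^n$. Moreover,
$$E(Y_i-X_i\mid Y)=b_iY_i+D_i,\qquad D_i=b_i^-Y_i-b_i^+m_i .$$
Put $D_{i0}=b_i$. For each $0\le k\le p$, the $D_{ik}$ are martingale differences in the filtration of $Y$, and $|D_{ik}|\le|b_i|$.

*Step 3: a bound that is uniform in $k$.* Let $v_i=E(b_i^2\mid Y_1,\dots,Y_{i-1})$. Since $e^{-x}\le1-x/2$ on $[0,1]$, successive conditioning gives
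$$E\exp\Big\{\beta^{-2}\sum_i(v_i/2-b_i^2)\Big\}\le1 .$$
So, with probability at least $1-e^{-\ell}$, we have $\sum v_i\le8\rho^2+2\beta^2\ell\le9\rho^2$.

Similarly, the inequality $e^{x-x^2/2}\le1+x+x^2/2$ gives, for all real $t$,
$$E\exp\Big\{t\sum_iD_{ik}-\tfrac12t^2\sum_i(b_i^2+v_i)\Big\}\le1;$$
compare Bercu and Touati (2008). On the preceding event, $\sum(b_i^2+v_i)\le13\rho^2$. Markov's inequality and a union bound now show that, with probability at least $1-2e^{-\ell}$,
$$(5.11)\qquad \max_{0\le k\le p}\Big|\sum_iD_{ik}\Big|\le q:=\rho\,[26\{\ell+\log(2p+2)\}]^{1/2}.$$
Let $\mathcal E$ be the intersection of the events in (5.10) and (5.11). Since $4e^{-\ell}\le\varepsilon/4$, it has the stated probability.

*Step 4: the weights.* Let $a_i=(b_i-\bar b)\min(1,\rho/|b|)$, where $\bar b$ is the average of the $b_i$. This vector satisfies (2.2). On $\mathcal E$,
$$\sum_i|a_i-b_i|\le n^{1/2}(|b|-\rho)^++\Big|\sum_ib_i\Big|\le O(\gamma\rho n^{1/2})+q .$$

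Fix $k$ and condition on $Y$. The variables $Y_{ik}-X_{ik}$ are independent and bounded by 1, and their second moments sum to at most $\sum b_i^+\le2\rho n^{1/2}$. The same is true of the indicators $I(X_i\ne Y_i)$. By Bernstein's inequality, with conditional probability at least $1-3e^{-\ell}\ge1-\varepsilon^3/4$, both
$$M_k:=\sum_i(Y_{ik}-X_{ik}-b_iY_{ik}-D_{ik})=O\{(\rho\ell)^{1/2}n^{1/4}+\ell\}$$
and
$$H:=\#\{i:X_i\ne Y_i\}=O(\rho n^{1/2}+\ell).$$

For $V=X$ or $V=Z$ we have the identity
$$\begin{aligned}\sum_i(Z_{ik}-X_{ik}-a_iV_{ik})={}&\sum_i(Z_{ik}-Y_{ik})+M_k+\sum_iD_{ik}\\&+\sum_i(b_i-a_i)Y_{ik}+\sum_ia_i(Y_{ik}-V_{ik}).\end{aligned}$$
On $\mathcal E$, the first sum on the right is at most $2K/\eta$ in absolute value, and the last is at most $\rho(H+2K/\eta)^{1/2}$ by the Cauchy–Schwarz inequality. The three middle terms were bounded above. Since $\ell$ and $K/\eta$ are at most $n^{1/2}$, the total is
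$$O\big[(1+\rho)^2\{n^{1/4}\ell^{1/2}+(\log p)^{1/2}\}\big],$$
with an absolute implied constant. By (4.1) this is at most $n^{1/2}\delta$ if $C$ is large. The two choices of $V$ give the two parts of (5.9). ∎

We now prove the theorem. If a set $B$ used below has probability zero, the corresponding inequality is trivial.

(i) It suffices to treat integers $r\ge1$. Suppose that $\mathcal K$ is a set of $r-1$ indices other than $j$, determined by $Y$. On $\mathcal E$, Markov's inequality shows that, with conditional probability at least $1-\varepsilon^2/4-\varepsilon^3/4\ge1-\varepsilon/2$,
$$(5.12)\qquad j\text{ is good, and at least }(1-\varepsilon)(r-1)\text{ members of }\mathcal K\text{ are good.}$$
No union bound over components is needed at this point, which is why $\log p=o(n)$ suffices.

For (4.2), let $B$ be the set of samples with $\hat r_j\ge r$. Choose $\mathcal K$ so that $\bar Z_k\ge\bar Z_j$ for $k\in\mathcal K$. The vector that equals $\bar Z$ in the good components, and $\bar X^a$ in the others, belongs to the set $\mathcal C$ computed from $X$. So (5.12) implies $U_j\ge(1-\varepsilon)r$.

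For (4.3), let $B$ be the set of samples with $L_j\ge r$, which is semialgebraic and hence Borel. Form $t$ from $\bar Z^{-a}$ by adding $n^{-1/2}\delta$ to component $j$ and subtracting it from every other component. This point belongs to the set $\mathcal C$ computed from $Z$, so $r_j(t)\ge r$. Choose $\mathcal K$ so that $t_k\ge t_j$ for $k\in\mathcal K$. If $j$ and $k\in\mathcal K$ are good, then $\bar X_k\ge t_k\ge t_j\ge\bar X_j$. So (5.12) implies $\hat r_j\ge(1-\varepsilon)r$.

As in Section 5.1, (4.2) shows that the upper limit in (4.4) fails with probability at most $\alpha/2+\varepsilon$. For the lower limit, apply (4.3) to the least integer $r>s/(1-\varepsilon)$. This gives
$$P\{(1-\varepsilon)L_j>s\}\le\Psi_{-\rho}[\min\{1,P(\hat r_j>s)+\varepsilon\}].$$
Put $s=\hat r_j'$ and use (5.2) and (5.1). The failure probability is again at most $\alpha/2+\varepsilon$.

(ii) Let $B$ be the set of samples whose mean lies in $A$. On $\mathcal E$, all components are good with conditional probability at least $1-p\varepsilon^3/4\ge1-\varepsilon/2$, and then $\bar Z\in\mathcal C\cap A$. This proves (4.5). The prediction statement follows as in Section 5.1. ∎

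5.5. *Proof of Corollary 4.2.* Hoeffding's inequality and $\log p=o(n)$ give $\max_k|s_{jk}-\sigma_{jk}|\to0$ in probability. Fix $\alpha'\in(\alpha,1)$. Apply (4.4) with radius $\rho_{\alpha'}$, with $\varepsilon=1/n$, and with a sequence $\delta\to0$ satisfying (4.1). With probability tending to 1, we have $\rho_{\alpha'}s_{jk}+2\delta\le\rho_\alpha s_{jk}$ for all $k\ne j$. In that case the interval in the corollary contains the interval in (4.4). Let $\alpha'\downarrow\alpha$. ∎

5.6. *Proof of Theorem 4.3.* (i) The estimators $s_{jk}$ and $S_{jj}$ are uniformly consistent, and $\kappa$ is bounded. So, with probability tending to 1, the upper bounds in (5.3) hold with the arguments of $R$ increased by a deterministic $o(1)$, and with $\lambda_{\max}(S)/\sigma_j^2$ in place of $\lambda$. For the second assertion, this ratio can be replaced by a deterministic bound $\lambda_n$ with $\lambda_n\mu\to0$.

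Given the other components, the event $\{R(t)\ge r\}$ restricts $\hat\theta_j$ to a half-line. By the univariate Berry–Esseen theorem, (5.4) therefore holds up to $o(1)$, uniformly in $r$ and in bounded $t$. The arguments of Section 5.2 now apply.

(ii) Let $I_1,\dots,I_n$ be independent labels, uniform on $\{1,\dots,n\}$, and put $N=\lfloor n\min(c,1)\rfloor$. Let $D$ be the number of distinct observed labels not exceeding $N$, and let $s$ be an integer median of $D$.

Take $j=1$ and $X_{i1}=1$. For each $J\subset\{1,\dots,N\}$ of size $s$, include as a component the indicator of $\{I_i\in J\text{ or }I_i>N\}$. This is possible because $2^N<p$. Set the remaining components to zero. Then $\hat r_1\ge2$ exactly when $D\le s$, which has probability at least $\frac12$.

Choose $\gamma_n\to0$ with $\gamma_n\ge4\delta$ and $n^{1/2}\gamma_n\to\infty$. Given the number of observations with $I_i\le N$, the variable $D$ is a classical occupancy count. It is asymptotically normal, with variance of order $n$ [Weiss (1958)]. Hence $P(D\ge s+n^{1/2}\gamma_n)\ge\frac12-o(1)$.

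On that event each competitor has some number $m\ge n^{1/2}\gamma_n$ of zeros, and so trails component 1 by $m/n$. Within $\mathcal C$ it can gain at most $(\rho m^{1/2}+2n^{1/2}\delta)/n$, which is less than $m/n$ for large $n$. Thus $U_1=1$. Since $(1-\varepsilon)^{-1}<2$, the interval fails with probability at least $\frac14-o(1)$.

(iii) Let $N=2n^3$. The theorem of Haussler and Welzl (1987) states that, for a class of VC dimension $d$ on a finite set, some $O\{d\tau^{-1}\log(d/\tau)\}$ points meet every member of relative size greater than $\tau$. Since $p\ge n^8$, for large $n$ there are therefore $\zeta^1,\dots,\zeta^p\in\{-1,1\}^N$ that meet every half-space containing more than a proportion $p^{-1/2}$ of the cube.

Let the labels $I_i$ be uniform on $\{1,\dots,N\}$, and put $X_{ik}=(1+\zeta^k_{I_i})/2$. Let $A$ be the set of means of those samples in which at most $n/2$ labels exceed $N/2$. Let $T$ be the indicator of $A$, so that $P\{T(\hat\theta')=1\}\ge\frac12$.

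Let $\gamma_n\to0$ slowly. With probability $\frac12-o(1)$, the observed labels are distinct and at least $n/2+n^{1/2}\gamma_n$ of them exceed $N/2$. It suffices to show that $\mathcal C\cap A$ is then empty.

Suppose not. Let $w\in\mathbb R^N$ be the vector of label counts of a sample that gives a point of $\mathcal C\cap A$, minus the corresponding weights $1+a_i$ placed at the observed labels. The entries of $w$ sum to zero, so
$$(5.13)\qquad \max_k|w^{\mathsf T}\zeta^k|\le2n^{1/2}\delta .$$
At least $n^{1/2}\gamma_n$ observed labels are absent from the other sample, and at most $4\rho^2$ of the $|a_i|$ exceed $\frac12$. So $w$ has $m\ge n^{1/2}\gamma_n/2$ entries of absolute value at least $\frac12$.

Put $g=\min\{m,\lfloor(\log p)/5\rfloor\}$, and divide the $N$ coordinates into $g$ blocks, each containing at least $\lfloor m/g\rfloor$ of these entries. For uniform random signs, the Paley–Zygmund inequality shows that each block sum is at least $\frac14\lfloor m/g\rfloor^{1/2}$ with probability at least $3/32$. Since $(3/32)^g>p^{-1/2}$, some $k$ satisfies
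$$w^{\mathsf T}\zeta^k\ge(mg)^{1/2}/6\ge c_1\gamma_n\min\{n^{1/2},\,n^{1/4}(\log p)^{1/2}\},$$
where $c_1>0$ is absolute. This contradicts (5.13) if $\gamma_n\to0$ sufficiently slowly. ∎
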